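\documentclass[DIV9,a4paper,final]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,tabularx,amsmath,amssymb,amsthm}

\newcommand{\MonInt}{\ensuremath{\textsc{MonIsect}}}
\newcommand{\Memb}{\ensuremath{\textsc{Memb}}}
\newcommand{\DfaInt}{\ensuremath{\textsc{DfaIsect}}}
\newcommand{\NP}{\ensuremath{\mathsf{NP}}}
\newcommand{\PSPACE}{\ensuremath{\mathsf{PSPACE}}}
\newcommand{\vV}{\mathbf{V}}
\newcommand{\vW}{\mathbf{W}}
\newcommand{\vDA}{\mathbf{DA}}
\newcommand{\vDO}{\mathbf{DO}}
\newcommand{\vDS}{\mathbf{DS}}
\newcommand{\vCR}{\mathbf{CR}}
\newcommand{\alp}{\mathsf{alph}}
\newcommand{\supp}{\mathsf{supp}}
\newcommand{\pre}{\mathsf{pre}}
\newcommand{\suf}{\mathsf{suf}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\title{The Intersection Problem \\ for Monoids and Automata in $\vDS$}
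\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the intersection problem for regular languages recognized by monoids from a variety $\vV$. Fleischer and Kufleitner proved that it is in $\NP$ for $\vV\subseteq\vDO$ and $\PSPACE$-complete for $\vV\not\subseteq\vDS$, and they conjectured that it is in $\NP$ throughout $\vDS$. We show that it is $\PSPACE$-complete for $\vDS$. Unless $\NP=\PSPACE$, the conjecture is therefore false, and we also obtain varieties of intermediate complexity.

On the positive side, we extend the $\NP$ upper bound to varieties beyond $\vDO$, and from multiplication tables to deterministic automata and transformation monoids. In particular, membership in transformation monoids from $\vDA$ is in $\NP$, which answers a question of Beaudry, McKenzie and Th\'erien. The conjectured dichotomy does hold for all varieties whose groups are $p$-groups for a fixed prime $p$, and for all finitely generated varieties whose groups are solvable.
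\end{abstract}

\section{Introduction}

Non-emptiness of an intersection of languages given by deterministic finite automata (DFAs) is $\PSPACE$-complete by a theorem of Kozen~\cite{koz77}. To find out which structural features are responsible for this, one restricts the underlying monoids to a variety $\vV$. Depending on how the monoids are presented, this leads to three problems.

\medskip\noindent
\begin{tabularx}{\textwidth}{p{1.6cm}X}
\hline
\multicolumn{2}{l}{$\DfaInt(\vV)$}\\
\textsf{Input}: & Finitely many DFAs whose transition monoids lie in $\vV$\\
\textsf{Question}: & Is some word accepted by all of them?\\
\hline
\multicolumn{2}{l}{$\Memb(\vV)$}\\
\textsf{Input}: & Generators of a transformation monoid in $\vV$, and a transformation $g$\\
\textsf{Question}: & Is $g$ a product of the generators?\\
\hline
\multicolumn{2}{l}{$\MonInt(\vV)$}\\
\textsf{Input}: & Multiplication tables of $M_1,\dots,M_k\in\vV$, morphisms $h_i\colon A^*\to M_i$ and subsets $P_i\subseteq M_i$\\
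\textsf{Question}: & Is there a word $w$ with $h_i(w)\in P_i$ for all $i$?\\
\hline
\end{tabularx}
\medskip

\noindent
In the variant $\MonInt_1(\vV)$, all $P_i$ are singletons. All of these problems lie in $\PSPACE$.

Beaudry, McKenzie and Th\'erien~\cite{BMT92} classified $\Memb(\vV)$ for most aperiodic varieties but left open whether $\Memb(\vDA)\in\NP$. The question is restated in~\cite{FK18,Fle18}, where~\cite{Fle18} notes that it is unresolved even for $\mathcal L$-trivial monoids. Fleischer and Kufleitner~\cite{FK18} introduced $\MonInt$. They proved that $\MonInt(\vV)$ is $\NP$-hard for every non-trivial $\vV$, that $\MonInt(\vDO)\in\NP$, and that $\MonInt_1(\vV)$ is $\PSPACE$-complete if $\vV\not\subseteq\vDS$. They announced an $\NP$ bound for a further, unspecified subclass of $\vDS$ and conjectured that $\MonInt(\vDS)\in\NP$. Another route to $\NP$ bounds is through straight-line programs of size polylogarithmic in the size of the monoid. The varieties admitting such programs were determined by Fleischer for monoids and by Stober, Thumm and Wei{\ss} for semigroups, see~\cite{STW26}. They include neither $\vDA$ nor the $\mathcal L$-trivial monoids.

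We show that the conjecture is equivalent to $\NP=\PSPACE$: the problem $\MonInt_1(\vDS)$ is $\PSPACE$-complete (Theorem~\ref{thm:hard}). Unconditionally, the small model property underlying the algorithm for $\vDO$ fails in $\vDS$ (Corollary~\ref{cor:slp}). A monoid in $\vDS$ cannot forbid errors in the encoding of a computation, but it can count them modulo a prime. With many primes and an a priori bound on the number of errors, counting is as good as forbidding.

We then ask how much of the conjecture survives. Table~\ref{tab:summary} lists the main cases. Our $\NP$ bounds hold for all three problems (Theorem~\ref{thm:small}). They settle the question on $\Memb(\vDA)$ and show that the subpower membership problem of every finite completely regular semigroup is in $\NP$, as asked by Steindl~\cite[Problem~6.1]{Ste16}. For monoids with solvable subgroups, the use of many primes is the only source of exponentially long witnesses (Theorem~\ref{thm:tables}). Finally, if $\NP\ne\PSPACE$, then no dichotomy between these two classes covers all varieties (Theorem~\ref{thm:ladner}).

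\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.15}
\begin{tabularx}{\textwidth}{|X|c|c|}
\hline
Variety & $\MonInt$ & $\DfaInt$, $\Memb$\\
\hline\hline
$\vDO$, in particular $\vDA$ & in $\NP$~\cite{FK18} & in $\NP$\\
in $\vDS$, only $p$-groups & in $\NP$ & in $\NP$\\
in $\vDS$, finitely generated, solvable groups & in $\NP$ & in $\NP$\\
completely regular, finitely generated & in $\NP$ & in $\NP$\\
\hline
$\vDS$, even with abelian groups only & $\PSPACE$-complete & $\PSPACE$-complete\\
not in $\vDS$~\cite{FK18} & $\PSPACE$-complete & $\PSPACE$-complete\\
\hline
\end{tabularx}
\caption{Overview. Entries without a reference are proved in this paper.}
\label{tab:summary}
\end{table}

Several of our tools have well-known origins. Comparing the degree of a polynomial with that of a conjunction is the method of Chevalley and Warning, which is related to Olson's work on zero sums~\cite{Ols69} and to lower bounds for programs over groups~\cite{BST90}. Triangular representations of monoids in $\vDA$ and $\vDS$ were studied in~\cite{AMSV09}. The congruences of Section~\ref{sec:depth} are variants of the generalized group mapping and right letter mapping congruences of Krohn--Rhodes theory~\cite{RS09}. The idea of guessing a compressed witness is taken from~\cite{FK18}.

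\section{Preliminaries}

\subparagraph{Words and Straight-Line Programs.}
The \emph{content} $\alp(w)$ of a word $w$ is its set of letters, and $|w|_a$ is the number of occurrences of $a$ in $w$. A \emph{straight-line program} (SLP) is an acyclic context-free grammar with one rule per variable. Its size is the total length of the right-hand sides. The \emph{cost} of a word is the least size of an SLP producing it. Passing from $w$ to $w^k$ adds $O(\log k)$ to the cost. Logarithms are to base $2$.

\subparagraph{Algebra.}
All monoids other than free monoids are finite. A \emph{variety} is a class of monoids closed under finite direct products, submonoids and quotients. We write $E(M)$ for the set of idempotents of $M$ and $x^\omega$ for the idempotent power of $x$. For $e\in E(M)$, let
\[
M_e=\{x\in M\mid e\in MxM\},\qquad G_e=eM_ee .
\]
A monoid $M$ is in $\vDS$ if and only if $(exe)^\omega=e$ for all $e\in E(M)$ and $x\in M_e$. In this case every $M_e$ is a submonoid~\cite[Proposition~2]{FK18}. Thus, for $M\in\vDS$, the set $G_e$ is a group with identity $e$, and
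\[
xy\in M_e\iff x,y\in M_e,\qquad\qquad x\in M_e\iff (exe)^\omega=e .
\]
The variety $\vDO\subseteq\vDS$ is defined by requiring $efe=e$ whenever $e,f\in E(M)$ and $MeM=MfM$. We only need that for $M\in\vDO$, the map $x\mapsto exe$ is a morphism from $M_e$ to $G_e$~\cite[Lemma~21]{FK18}. The aperiodic members of $\vDS$ form the variety $\vDA$. The \emph{completely regular} monoids, defined by $x^{\omega+1}=x$, form the variety $\vCR\subseteq\vDS$. A \emph{semilattice} is a commutative monoid of idempotents.

\begin{lemma}\label{lem:lift}
Let $M\in\vDS$, let $\varphi\colon M\to T$ be a surjective morphism and let $f\in E(T)$. Then there is $e\in E(M)$ with $\varphi(e)=f$ and $\varphi^{-1}(T_f)=M_e$.
\end{lemma}
\begin{proof}
Let $z$ be a product of all elements of the submonoid $\varphi^{-1}(T_f)$, let $y$ be a preimage of $f$, and put $e=(yzy)^\omega$. Then $\varphi(e)=(f\varphi(z)f)^\omega=f$, which gives $M_e\subseteq\varphi^{-1}(T_f)$. Conversely, each element of $\varphi^{-1}(T_f)$ is a factor of $e$.
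\end{proof}

\subparagraph{Groups.}
By the reachability lemma of Babai and Szemer\'edi~\cite{BS84}, each element of a finite group $G$ can be computed from any generating set in at most $(1+\log|G|)^2$ multiplications and inversions.

The \emph{ordered Davenport constant} $D(G)$ is the least $m$ such that every sequence of $m$ elements of $G$ has a non-empty subsequence whose product, in the given order, is $1$. If $G$ is abelian of exponent $\lambda$, then $D(G)\le\lambda(2+\ln|G|)$ by a theorem of van Emde Boas and Kruyswijk, see~\cite[Theorem~1.1]{AGP94}. For a normal subgroup $H$ we have $D(G)\le D(G/H)D(H)$, as one sees by cutting a sequence into $D(H)$ consecutive blocks of length $D(G/H)$. Hence a solvable group of exponent $\lambda$ and derived length $\ell$ satisfies
\begin{equation}\label{eq:dav}
D(G)\le\bigl(\lambda(2+\ln|G|)\bigr)^{\ell}.
\end{equation}

\section{Connections Between the Problems}\label{sec:conn}

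There are log-space reductions from $\MonInt(\vV)$ to $\DfaInt(\vV)$ and from $\MonInt_1(\vV)$ to $\Memb(\vV)$~\cite[Corollaries~5 and~7]{FK18}. It therefore suffices to prove hardness for $\MonInt_1$.

For upper bounds, we regard an instance of any of the problems as one surjective morphism $h\colon A^*\to M\in\vV$. Here $M$ is a transformation monoid (acting on the disjoint union of the state sets in the case of DFAs) or a submonoid of $M_1\times\dots\times M_k$. We call $h$ \emph{$\sigma$-compressible} if for each word $w$ there is a word $w'$ of cost at most $\sigma$ with $h(w')=h(w)$ and $\alp(w')=\alp(w)$. An SLP can be evaluated under $h$ in polynomial time, so a polynomial bound on $\sigma$ yields membership in $\NP$.

The monoid $M$ may be exponentially large, so we measure it differently. A \emph{test space} of $M$ over a field $K$ is a vector space $F$ of functions $M\to K$ such that
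\begin{itemize}
\item $F$ is spanned by $\{0,1\}$-valued functions and separates the elements of $M$;
\item for all $\alpha\in F$ and $s,t\in M$, the function $x\mapsto\alpha(sxt)$ belongs to $F$.
\end{itemize}
Note that $|M|\le2^{\dim F}$. If $M$ is a transformation monoid on $n$ points, the indicator functions of the conditions $q\cdot x=q'$ span a test space of dimension at most $n^2$. If $M\subseteq M_1\times\dots\times M_k$, the indicator functions of the conditions $x_i=m$ span a test space of dimension at most $|M_1|+\dots+|M_k|$. Both constructions work over every field.

\section{Hardness Results}

For $u\in\{a,b\}^*$, let $\delta(u)$ be the total number of occurrences of the factors $aa$ and $abb$. Let $\pre(u)$ and $\suf(u)$ be the prefix and the suffix of $u$ of length $\min(2,|u|)$. We have
\[
\delta(uv)=\delta(u)+\delta(v)+\kappa(\suf(u),\pre(v))
\]
for some function $\kappa$. So, for a prime $p$, agreement in $\pre$, $\suf$ and $\delta\bmod p$ is a congruence on $\{a,b\}^*$. Let $\eta_p\colon\{a,b\}^*\to C_p$ be the quotient morphism. The monoid $C_p$ has at most $16p+3$ elements, and its table is computable in time polynomial in $p$.

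\begin{lemma}\label{lem:cp}
The monoid $C_p$ is in $\vDS$, and its subgroups embed into $\Z/p\Z$.
\end{lemma}
\begin{proof}
The identity is a product of identities only, so the condition for $\vDS$ holds at $e=1$. Let $e\ne1$ be idempotent. It is a class of words of length at least $2$. All elements of $eC_pe$ agree with $e$ in $\pre$ and $\suf$. Hence $x\mapsto\delta(x)+\kappa(\suf(e),\pre(e))$ is an injective morphism from $eC_pe$ to $\Z/p\Z$. Thus $eC_pe$ is a group with identity $e$.
\end{proof}

\begin{lemma}\label{lem:crt}
Let $\Pi_0$ be a non-empty finite set of primes with product $R$, let $z\in\{ab,aba\}$, and let $u\in\{a,b\}^*$ with $|u|_a<R$. Then $u\in(ab)^*z$ if and only if $\eta_p(u)=\eta_p(z)$ for all $p\in\Pi_0$.
\end{lemma}
\begin{proof}
All words in $(ab)^*z$ agree with $z$ in $\pre$, $\suf$ and $\delta$. Conversely, the equations imply that $R$ divides $\delta(u)$. The occurrences counted by $\delta$ start at distinct letters $a$, so $\delta(u)\le|u|_a<R$ and $\delta(u)=0$. As $u$ starts with $a$ and avoids $aa$ and $abb$, its letters alternate. Now $\suf(u)=\suf(z)$ gives the claim.
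\end{proof}

Call a set $\Pi$ of primes \emph{dense} if $p\in\Pi$ is decidable in time polynomial in $p$ and if, for some $\varepsilon>0$ and all large $n$, it has at least $n^\varepsilon$ members below $n$. The set of all primes is dense.

\begin{theorem}\label{thm:hard}
If a variety $\vV$ contains $C_p$ for all $p$ in a dense set $\Pi$, then $\MonInt_1(\vV)$ is $\PSPACE$-complete. In particular, $\MonInt(\vDS)$, $\DfaInt(\vDS)$ and $\Memb(\vDS)$ are $\PSPACE$-complete, even if all subgroups are abelian.
\end{theorem}
\begin{proof}
We give a polynomial-time reduction from Kozen's problem. Consider DFAs over $\Sigma$ with disjoint state sets $Q_1,\dots,Q_k$ and $n$ states in total. After adding an end marker, we may assume that each has exactly one accepting state.

We first describe their joint runs by moving tokens. The \emph{places} are the states and the pairs $\langle\sigma,i\rangle$ with $\sigma\in\Sigma$ and $0\le i\le k$, where all $\langle\sigma,0\rangle$ and $\langle\sigma,k\rangle$ are identified with a single place $*$. For $\sigma\in\Sigma$ and $q\in Q_i$, the \emph{step} $(\sigma,q)$ removes tokens from $q$ and $\langle\sigma,i-1\rangle$ and then puts tokens on $q\cdot\sigma$ and $\langle\sigma,i\rangle$. One further step is idle. At the start, the initial states and $*$ carry one token each. A sequence of steps is \emph{legal} if every removal finds a token and, at the end, the tokens lie on the accepting states and on $*$.

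In a legal sequence there is always exactly one token in each $Q_i$ and one on the remaining places. Up to idle steps, legal sequences are thus the joint accepting runs, with $k$ steps per input letter. A shortest common word has length at most $2^n$, and $k\le n$. So, with $m=2n$, the intersection is non-empty if and only if there is a legal sequence of exactly $2^m$ steps.

Let $A$ consist of the steps and of clock letters $c_0,\dots,c_m$. We define morphisms $A^*\to\{a,b\}^*$, each of which erases the letters not mentioned.
\begin{itemize}
\item For $1\le j\le m$, the morphism $\psi_j$ sends $c_0,\dots,c_{j-1}$ to $a$ and $c_j$ to $b$. The morphism $\psi_{m+1}$ sends all clock letters to $a$ and all steps to $b$.
\item For a place $\tau$, the morphism $\varphi_\tau$ sends a step to $b$, $a$ or $ba$ if it only removes a token from $\tau$, only puts one on $\tau$, or does both, respectively. It sends $c_0$ to $aba$ if $\tau$ has a token at the start, and to $ab$ otherwise.
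\end{itemize}
Let $z_\tau=aba$ if $\tau$ must have a token at the end, and $z_\tau=ab$ otherwise. Consider the following conditions on $w\in A^*$:
\begin{equation}\label{eq:exact}
|w|_{c_0}=1,\qquad \psi_j(w)\in(ab)^+\ \text{ for all } j,\qquad \varphi_\tau(w)\in(ab)^*z_\tau\ \text{ for all }\tau.
\end{equation}
The first two force $w$ to start with $c_0$, to have exactly $2^j$ occurrences of letters from $\{c_0,\dots,c_j\}$ for each $j\le m$, and to have exactly $2^m$ steps. Every sequence of $2^m$ steps occurs in such a word: start with $c_0$, insert $c_j$ after every letter for $j=1,\dots,m$ in turn, and finally insert one step after every letter. Given the first two conditions, the third says that the sequence of steps is legal. Hence \eqref{eq:exact} is satisfiable if and only if the DFAs accept a common word.

Let $\Pi_0$ consist of the $m+2$ smallest members of $\Pi$. They have polynomial size, and their product is $R\ge2^{m+2}$. The instance we output consists of the constraints
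\begin{equation}\label{eq:relaxed}
\eta_p(a^{|w|_{c_0}})=\eta_p(a),\qquad \eta_p(\psi_j(w))=\eta_p(ab),\qquad \eta_p(\varphi_\tau(w))=\eta_p(z_\tau)
\end{equation}
for all $j$, all $\tau$ and all $p\in\Pi_0$. Each is given by a morphism to $C_p$ with a singleton accepting set. Clearly \eqref{eq:exact} implies \eqref{eq:relaxed}.

Conversely, assume \eqref{eq:relaxed}. The class of $a$ is a singleton, so $|w|_{c_0}=1$. We show by induction that $|\psi_j(w)|_a=2^{j-1}$ for $1\le j\le m+1$. This holds for $j=1$. If it holds for $j$, then Lemma~\ref{lem:crt} applies and gives $\psi_j(w)\in(ab)^+$. For $j\le m$, it follows that $|\psi_{j+1}(w)|_a=|\psi_j(w)|=2^j$. So all conditions on the $\psi_j$ in \eqref{eq:exact} hold, and $w$ has $2^m$ steps. Thus $|\varphi_\tau(w)|_a\le2^m+2<R$, and Lemma~\ref{lem:crt} yields the remaining conditions.
\end{proof}

\begin{corollary}\label{cor:slp}
There are positive instances of $\MonInt_1(\vDS)$ of size $n^{O(1)}$ in which every witness has cost at least $2^n/n$.
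\end{corollary}
\begin{proof}
Take $n$ DFAs with $O(n)$ states each that read a list of $n$-bit blocks. The $i$-th DFA checks that bit $i$ is $0$ in the first block, is $1$ in the last block, and flips from one block to the next exactly when all earlier bits of the block are $1$. The intersection is non-empty, and each of its words has at least $2^n$ distinct factors of length $n$. Apply the reduction above. A witness is mapped into the intersection by sending $(\sigma,q)$ to $\sigma$ for $q\in Q_1$ and erasing all other letters, and this does not increase the cost. A word of cost $s$ has at most $sn$ distinct factors of length $n$~\cite{CLL05}.
\end{proof}

\section{The Depth of a Monoid}\label{sec:depth}

Let $M\in\vDS$ and $E\subseteq E(M)$. We write $x\sim_Ey$ if the following two conditions hold for every $e\in E$:
\begin{enumerate}
\item $x\in M_e$ if and only if $y\in M_e$;
\item if $x,y\in M_e$, then for each $s\in M_e$ there is $g\in G_e$ such that
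\begin{equation}\label{eq:sim}
esxte=g\cdot esyte\qquad\text{for all }t\in M_e .
\end{equation}
\end{enumerate}
Necessarily $g=(esxe)(esye)^{-1}$. We write $x\equiv_Ey$ if, in addition, $g=e$ in all cases. Both relations are congruences, because factors on the left and right can be absorbed into $s$ and $t$. For $E=E(M)$ we omit the subscript.

Let $M'=M/{\sim}$, and define $M^{(0)}=M$ and $M^{(j+1)}=(M^{(j)})'$. The \emph{depth} of $M$ is the least $d$ such that $M^{(d)}$ is a semilattice. We also put
\[
\vW=\{M\in\vDS\mid x^{\omega+1}\equiv x\text{ for all }x\in M\}.
\]

\begin{lemma}\label{lem:var}
The class $\vW$ and, for each $d$, the class of monoids in $\vDS$ of depth at most $d$ are varieties. We have $\vCR\cup\vDO\subseteq\vW$. All monoids in $\vDO$ and in $\vDA$ have depth at most $1$.
\end{lemma}
\begin{proof}
Elements that are componentwise related by $\sim$ are related in a direct product. Elements of a submonoid $T$ that are related in $M$ are related in $T$, since $T_e=T\cap M_e$ and the element $g$ lies in $T$. By Lemma~\ref{lem:lift}, surjective morphisms preserve $\sim$. The same three statements hold for $\equiv$, so $\vW$ is a variety. They also show that $T'$ divides $M'$ whenever $T$ divides $M$, and that $(M\times T)'$ divides $M'\times T'$. By induction, the monoids of depth at most $d$ form a variety.

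The inclusion $\vCR\subseteq\vW$ is immediate. In $\vDO$ we have $esxte=(ese)(exe)(ete)$ for $s,x,t\in M_e$, which gives $x^{\omega+1}\equiv x$. This equation also shows that the second condition in the definition of $\sim$ always holds, as it trivially does in $\vDA$. Then $x^2\sim x$ and $xy\sim yx$, so $M'$ is a semilattice.
\end{proof}

\begin{proposition}\label{prop:depth}
Every $M\in\vDS$ has depth at most $1+\log|M|$. In particular, finitely generated subvarieties of $\vDS$ have bounded depth.
\end{proposition}
\begin{proof}
Let $\varphi_j\colon M\to M^{(j)}$ be the natural morphism. For $f\in E(M)$, each $g\in G_f$ permutes $Mf$ by right multiplication. Put $\supp(g)=\{m\in Mf\mid mg\ne m\}$. We claim that
\[
|\supp(g)|<2^{j+1}\quad\text{implies}\quad\varphi_j(g)=\varphi_j(f).
\]
For $j=0$ the permutation is trivial, so $g=fg=f$.

Assume the claim for $j$, and let $|\supp(g)|<2^{j+2}$. We must show $\varphi_j(g)\sim\varphi_j(f)$. The first condition holds because $g$ and $f$ generate the same ideal. For the second, Lemma~\ref{lem:lift} allows us to consider $e\in E(M)$ with $f,g,s\in M_e$. It suffices to show that the image under $\varphi_j$ of
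\[
\gamma_t=(esgte)(esfte)^{-1}\in G_e
\]
does not depend on $t\in M_e$.

The map $m\mapsto msf$ is injective on $Me$, since $esfe\in G_e$. Let $Y\subseteq Mf$ be its image, and let $Z=\{m\in Me\mid msg\notin Y\}$. Then $|Z|=|Yg\setminus Y|=|Y\setminus Yg|$. The last two sets are disjoint subsets of $\supp(g)$, so $|Z|<2^{j+1}$. For $m\in Me\setminus Z$, we have $msg=m'sf$ for some $m'\in Me$, and hence $m\gamma_t=m'$ for every $t$. Thus $\supp(\gamma_t\gamma_1^{-1})\subseteq Z$, and $\varphi_j(\gamma_t)=\varphi_j(\gamma_1)$ by induction. This proves the claim.

For $j=\lfloor\log|M|\rfloor$, the claim applies to all $g=x^{\omega+1}$. So $M^{(j)}$ is aperiodic and has depth at most $1$.
\end{proof}

\section{Small Model Properties in $\vDS$}

We now prove our main upper bound.

\begin{theorem}\label{thm:small}
Let $\vV\subseteq\vDS$ be a variety with one of the following properties.
\begin{enumerate}
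\item[(a)] For some prime $p$, all groups in $\vV$ are $p$-groups.
\item[(b)] $\vV$ has bounded depth, and its groups are solvable with bounded exponent and bounded derived length.
\item[(c)] $\vV$ has bounded depth and $\vV\subseteq\vW$.
\end{enumerate}
Then every morphism from $A^*$ onto a transformation monoid in $\vV$ on $n$ points is $(n+|A|)^{O(1)}$-compressible. Consequently, $\DfaInt(\vV)$, $\Memb(\vV)$ and $\MonInt(\vV)$ are in $\NP$.
\end{theorem}

In cases (a) and (b) we even obtain witnesses of polynomial length, using the following notion. A morphism $h$ is \emph{$m$-flexible} if for all words $u_1,\dots,u_m,v_1,\dots,v_m$ with $\alp(u_j)=\alp(v_j)$, there is a non-empty set of indices $j$ for which the $u_j$ can be replaced simultaneously by the $v_j$ without changing $h(u_1\cdots u_m)$.

If $h$ is $m$-flexible, then every word of length at least $m(|A|+1)$ can be shortened without changing its image or content. Indeed, cut it into $m$ factors $u_j$ of length greater than $|A|$, and obtain $v_j$ by deleting one occurrence of a repeated letter. In particular, $h$ is $m(|A|+1)$-compressible. Morphisms to semilattices are $1$-flexible.

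Throughout this section, $h\colon A^*\to M\in\vDS$ is surjective and $F$ is a test space of $M$ over $K$ of dimension at most $r$, where $r\ge1$.

\subsection{The Case of $p$-Groups}

We make $F$ a left $K[M]$-module by $(\rho(x)\alpha)(m)=\alpha(mx)$, and we fix a composition series. Write $x\approx y$ if $x$ and $y$ act identically on every composition factor.

\begin{lemma}\label{lem:degree}
Let $m=r^2$, and let $x_j\approx y_j$ for $1\le j\le m$. Then for some non-empty set of indices $j$, replacing $x_j$ by $y_j$ does not change the product $x_1\cdots x_m$.
\end{lemma}
\begin{proof}
For $\xi\in\{0,1\}^m$, let $z_\xi$ be the product in which $x_j$ is replaced exactly when $\xi_j=1$. Then
\[
\rho(z_\xi)=\prod_{j=1}^m\Bigl(\rho(x_j)+\xi_j\bigl(\rho(y_j)-\rho(x_j)\bigr)\Bigr).
\]
Each difference $\rho(y_j)-\rho(x_j)$ maps every term of the composition series into the next smaller one. Products involving $r$ or more differences therefore vanish. So for $\alpha\in F$, the value $\alpha(z_\xi)=(\rho(z_\xi)\alpha)(1)$ is a polynomial in $\xi$ of degree less than $r$.

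Choose a basis of $F$ consisting of $\{0,1\}$-valued functions. For each basis function $\alpha$, take $\alpha(z_\xi)$ if $\alpha(z_0)=1$, and $1-\alpha(z_\xi)$ otherwise. The product of these polynomials has degree less than $m$. On $\{0,1\}^m$, it is the indicator function of $z_\xi=z_0$. The indicator function of $\xi=0$ has the unique multilinear representation $\prod_j(1-\xi_j)$, of degree $m$. So the two functions differ, and $z_\xi=z_0$ for some $\xi\ne0$.
\end{proof}

By the Clifford--Munn--Ponizovski\u{\i} theorem~\cite[Chapter~5]{Stb16}, each simple $K[M]$-module $X$ has an \emph{apex}. This is an idempotent $e$ such that $xX\ne0$ if and only if $x\in M_e$. Moreover, $eX$ is a simple $K[G_e]$-module.

\begin{lemma}\label{lem:apex}
Let $X$ be a simple module with apex $e$. There is a set $S_X\subseteq M_e$ with $|S_X|\le\dim X$ such that $x,y\in M_e$ act identically on $X$ whenever $esxte$ and $esyte$ do so for all $s\in S_X$ and $t\in M_e$.
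\end{lemma}
\begin{proof}
The vectors annihilated by all $es$ with $s\in M_e$ form a proper submodule, which must be zero. So we can choose at most $\dim X$ elements $s$ for which the maps $es$ have trivial common kernel. The spaces $teX$ with $t\in M_e$ span a non-zero submodule, which must be $X$. Under the hypothesis, $x-y$ annihilates each of these spaces.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}(a)]
Take $K=\mathbb F_p$ and $r=n^2$. Let $X$ be a composition factor with apex $e$. Simple modules of $p$-groups over $\mathbb F_p$ are trivial, so all elements of $G_e$ act identically on $X$. By Lemma~\ref{lem:apex}, so do all elements of $M_e$, while the other elements of $M$ act as zero. Hence $\alp(u)=\alp(v)$ implies $h(u)\approx h(v)$. By Lemma~\ref{lem:degree}, the morphism $h$ is $n^4$-flexible.
\end{proof}

\subsection{Reducing the Depth}

From now on, $K=\mathbb R$ and the set $E$ consists of one apex for each composition factor of $F$. Thus $|E|\le r$, and $x\equiv_Ey$ implies $x\approx y$ by Lemma~\ref{lem:apex}. The monoid $M/{\sim_E}$ is a quotient of $M'$, so it has smaller depth than $M$ unless $M$ is a semilattice. The next lemma makes an induction on the depth affordable.

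\begin{lemma}\label{lem:dim}
The monoid $M/{\sim_E}$ has a real test space of dimension at most $2r^3$.
\end{lemma}
\begin{proof}
For $e\in E$ and $s,t,t',x\in M_e$, put
\[
c_{e,s,t,t'}(x)=(esxt'e)^{-1}(esxte)\in G_e .
\]
For fixed $e$ and $s$, an element $g$ satisfying \eqref{eq:sim} exists if and only if $c_{e,s,t,t'}(x)=c_{e,s,t,t'}(y)$ for all $t,t'\in M_e$. Let $\bar F$ be spanned by the indicator functions $\chi_e$ of the sets $M_e$ with $e\in E$, together with the functions
\[
x\mapsto\alpha(c_{e,s,t,t'}(x))\qquad\text{for $\{0,1\}$-valued }\alpha\in F,
\]
extended by zero outside $M_e$. These functions are $\{0,1\}$-valued, are constant on $\sim_E$-classes, and separate the classes. Substituting $yxz$ for $x$ yields zero if $yz\notin M_e$. Otherwise it fixes $\chi_e$ and replaces $(s,t,t')$ by $(sy,zt,zt')$. So $\bar F$ is a test space of $M/{\sim_E}$.

To bound its dimension, fix $e$ and choose a $G_e$-invariant inner product on $\rho(e)F$. For $g\in G_e$, the map $\rho(g^{-1})$ is $\rho(e)$ followed by the adjoint of the restriction of $\rho(g)$ to $\rho(e)F$. It thus depends linearly on $\rho(g)$. Hence, on $M_e$, the value $\alpha(c_{e,s,t,t'}(x))$ is a quadratic form in the matrix entries of $\rho(x)$. As functions of $x$, these entries lie in $F$: evaluations span the dual space of $F$, and $(\rho(x)\beta)(m)=\beta(mx)$ for $\beta\in F$. So all spanning functions belonging to $e$ lie in the span of $\chi_e$ and the products $\chi_e\beta\beta'$ with $\beta,\beta'\in F$. This gives $\dim\bar F\le r(r^2+1)$.
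\end{proof}

In the next two subsections, $\bar h$ denotes any morphism defined on $A^*$ such that
\begin{equation}\label{eq:hbar}
\bar h(u)=\bar h(v)\quad\text{implies}\quad h(u)\sim_Eh(v).
\end{equation}

\subsection{The Solvable Case}

\begin{proposition}\label{prop:flex}
Suppose that $\bar h$ is $m$-flexible and that every direct product of at most $r$ subgroups of $M$ has ordered Davenport constant at most $D$. Then $h$ is $r^2Dm$-flexible.
\end{proposition}
\begin{proof}
Let $\Omega$ be the set of pairs $(e,s)$, where $e\in E$ is the chosen apex of a composition factor $X$ and $s\in S_X$. Then $|\Omega|\le r$.

Consider $Dm$ consecutive pairs $(u_i,v_i)$, divided into $D$ blocks of $m$ pairs. Let $x_j$ be the image under $h$ of the concatenated $u_i$ of block $j$. Since $\bar h$ is $m$-flexible, some non-empty replacement within this block yields an image $y_j\sim_Ex_j$. For $J\subseteq\{1,\dots,D\}$, let $z_J$ arise from $x_1\cdots x_D$ by using $y_j$ for $j\in J$.

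Let $\Omega_0$ consist of those $(e,s)\in\Omega$ with $z_\emptyset\in M_e$. For each such pair and each $j$, there is $g_j(e,s)\in G_e$ with
\[
esx_1\cdots x_{j-1}\,y_j\,te=g_j(e,s)\cdot esx_1\cdots x_{j-1}\,x_j\,te\qquad\text{for all }t\in M_e .
\]
Let $J=\{j_1<\dots<j_l\}$. Undoing the replacements from left to right gives
\[
esz_Jte=g_{j_1}(e,s)\cdots g_{j_l}(e,s)\cdot esz_\emptyset te .
\]
The tuples $g_1,\dots,g_D$ lie in $\prod_{(e,s)\in\Omega_0}G_e$, so we can choose $J\ne\emptyset$ such that $g_{j_1}\cdots g_{j_l}$ is the identity. By Lemma~\ref{lem:apex}, the elements $z_J$ and $z_\emptyset$ act identically on each composition factor whose apex $e$ satisfies $z_\emptyset\in M_e$. On the other factors, both act as zero. So $z_J\approx z_\emptyset$.

Thus any $Dm$ consecutive pairs admit a non-empty replacement that preserves the $\approx$-class. Apply Lemma~\ref{lem:degree} to $r^2$ such groups of pairs.
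\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}(b)]
We show by induction on the depth that $h$ is $m$-flexible for some $m$ polynomial in $r$. Depth $0$ is the case of semilattices. Otherwise, let $\bar h$ be the induced morphism onto $M/{\sim_E}\in\vV$. By Lemma~\ref{lem:dim} and induction, $\bar h$ is $r^{O(1)}$-flexible. A product of at most $r$ subgroups of $M$ has order at most $2^{r^2}$, so \eqref{eq:dav} gives a polynomial bound on $D$. Now apply Proposition~\ref{prop:flex}.
\end{proof}

\subsection{The Case $\vV\subseteq\vW$}

Here the groups are arbitrary. Instead of waiting for the factors $g$ in \eqref{eq:sim} to cancel, we insert words that correct them.

\begin{proposition}\label{prop:comp}
If $M\in\vW$ and $\bar h$ is $\sigma$-compressible with $\sigma\ge1$, then $h$ is $O(r^5(|A|+1)\sigma)$-compressible.
\end{proposition}
\begin{proof}
Let $[u]$ be the image of a word $u$ in $M/{\equiv_E}$, and abbreviate $h(u)\sim_Eh(v)$ by $u\sim_Ev$. Note that $[u]=[v]$ implies $u\sim_Ev$. For each word $u$, fix a word $\bar u\sim_Eu$ with the same content and of cost at most $\sigma$.

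Let $x$ be a non-empty word with content $B$. Choose a power $f=x^k$ with $1\le k\le2^r$ such that $h(f)$ is idempotent. As $M\in\vW$, we have $[fx]=[x]$. As $M/{\equiv_E}\in\vDS$, the set $G=\{[fuf]\mid u\in B^*\}$ is a group with identity $[f]$.

\emph{Claim 1. Let $u,v\in B^*$ with $u\sim_Ev$, and let $y\in fB^*f$ with $[y]=[fuf][fvf]^{-1}$. Then $[yv]=[fu]$.}

Since $\sim_E$ is a congruence, we have $y\sim_Ef$ and hence $yv\sim_Efu$. Moreover, $[yvf]=[y][fvf]=[fuf]$. Let $e\in E$ with $h(fu)\in M_e$. Then $h(f)\in M_e$, so we may take $t=h(f)$ in \eqref{eq:sim} for the pair $h(yv),h(fu)$. This shows that $g=e$ for every $s$, as required.

\emph{Claim 2. The group $G$ is generated by the elements $[f\bar uf]$ and $[f\bar uaf]$ with $u\in B^*$ and $a\in B$.}

We show by induction on $|u|$ that $[fuf]$ lies in the subgroup they generate. This is clear for the empty word. Claim~1 with $v=\bar u$ gives
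\[
[fuaf]=[y\bar uaf]=[fuf]\,[f\bar uf]^{-1}\,[f\bar uaf],
\]
which is the induction step.

Since $|G|\le2^r$, at most $r$ of these generators suffice. An inversion in $G$ is a power with exponent at most $2^r$. By the reachability lemma, for every element of $G$ we can therefore extend a given SLP for $x$, at an additional size of $O(r\sigma+r^3)$, so that it also produces a word $y\in fB^*f$ representing this element.

\emph{Claim 3. For every word $w$ there is a word $\hat w$ with the same content, with $[\hat w]=[w]$, and of cost at most $\hat\sigma$, where $1\le\hat\sigma=O(r^3(|A|+1)\sigma)$.}

Write $w=a_1u_1\cdots a_\ell u_\ell$, where the $a_j$ are the first occurrences of the letters of $w$. Suppose that we have an SLP for a word $x_0$ with the same content and class as $a_1u_1\cdots a_{j-1}u_{j-1}$. Put $x=x_0a_j$, so that $\alp(u_j)\subseteq\alp(x)$. Apply Claim~1 with $u=xu_j$ and $v=x\bar u_j$, choosing $y$ as after Claim~2. We obtain
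\[
[y\,x\,\bar u_j]=[fxu_j]=[xu_j]=[a_1u_1\cdots a_ju_j].
\]
The word $yx\bar u_j$ has the right content, and the SLP has grown by $O(r\sigma+r^3)$. After $\ell\le|A|$ rounds, Claim~3 follows.

Finally, given $w$, consider all words with the same content and the same image under $h$. Choose one that is a concatenation of as few words of cost at most $\hat\sigma$ as possible. Suppose that there are at least $2r^2$ factors. Group them into $r^2$ consecutive blocks $w_j$ of at least two factors each. By Claim~3 we have $h(\hat w_j)\approx h(w_j)$. Lemma~\ref{lem:degree} then lets us replace at least one $w_j$ by $\hat w_j$, contradicting minimality. So the chosen word has cost $O(r^2\hat\sigma)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}(c)]
Use the same induction as in (b), with Proposition~\ref{prop:comp} in place of Proposition~\ref{prop:flex}.
\end{proof}

\subsection{Unbounded Depth}

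For multiplication tables, the growth of the dimension in Lemma~\ref{lem:dim} can be avoided, and no hypothesis on the depth is needed.

\begin{theorem}\label{thm:tables}
Let $h_i\colon A^*\to M_i\in\vDS$ be morphisms for $1\le i\le k$. Put $h=(h_1,\dots,h_k)$ and $N=|M_1|+\dots+|M_k|\ge2$.
\begin{enumerate}
\item[(a)] Suppose that all subgroups of the $M_i$ are solvable and that their orders involve $\nu$ distinct primes altogether. Then each element of $h(A^*)$ is the image of a word of length at most $(|A|+1)\,2^{O((\nu+1)\log^3N)}$.
\item[(b)] If all $M_i$ are in $\vW$, then $h$ is $(N+|A|)^{O(\log N)}$-compressible.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $h^{(j)}$ be the induced morphism onto a submonoid of $M_1^{(j)}\times\dots\times M_k^{(j)}$. Its image has a real test space of dimension at most $N$. By the proof of Lemma~\ref{lem:var}, the morphism $h^{(j+1)}$ satisfies \eqref{eq:hbar} with respect to $h^{(j)}$. By Proposition~\ref{prop:depth}, we reach a semilattice after at most $1+\log N$ rounds. Part (b) now follows from Proposition~\ref{prop:comp}.

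In part (a), all groups that occur have exponent at most $N^\nu$ and derived length at most $\log N$. By \eqref{eq:dav}, we may take $D=(N^\nu(N^2+2))^{\log N}$ in each application of Proposition~\ref{prop:flex}. So $h$ is $m$-flexible for some $m\le(N^2D)^{1+\log N}$.
\end{proof}

\section{Consequences for the Classification}

We first collect cases in which $\vDS$ is the exact boundary.

\begin{corollary}\label{cor:dich}
Let $\vV$ be a non-trivial variety. Suppose that all groups in $\vV$ are $p$-groups for one prime $p$ (for instance, that $\vV$ is aperiodic), or that $\vV$ is finitely generated and all its groups are solvable.
\begin{itemize}
\item If $\vV\subseteq\vDS$, then $\MonInt(\vV)$ and $\DfaInt(\vV)$ are $\NP$-complete and $\Memb(\vV)\in\NP$.
\item Otherwise, all three problems are $\PSPACE$-complete.
\end{itemize}
\end{corollary}
\begin{proof}
The lower bounds are those of~\cite{FK18}. The upper bounds follow from Theorem~\ref{thm:small}(a) and~(b). For finitely generated $\vV$, the depth is bounded by Proposition~\ref{prop:depth}. The groups in $\vV$ lie in the variety generated by the subgroups of a generating monoid, so their exponent and derived length are bounded as well.
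\end{proof}

The \emph{subpower membership problem} of a fixed finite semigroup $S$ asks whether a given tuple in $S^n$ lies in the subsemigroup generated by other given tuples.

\begin{corollary}
The problems $\DfaInt(\vV)$ and $\Memb(\vV)$ are in $\NP$ for $\vV=\vDO$ and for every finitely generated $\vV\subseteq\vCR$. The subpower membership problem of every finite completely regular semigroup is in $\NP$.
\end{corollary}
\begin{proof}
The first statement follows from Theorem~\ref{thm:small}(c), Lemma~\ref{lem:var} and Proposition~\ref{prop:depth}. For the second, adjoin an identity to $S$ and let the tuples act on $n$ disjoint copies of the resulting monoid. Compression preserves the content, so non-empty products remain non-empty.
\end{proof}

Next, let $\mathbf H$ be a variety of solvable groups, and let $\vV$ consist of all monoids in $\vDS$ whose subgroups lie in $\mathbf H$. The complexity of $\MonInt(\vV)$ is governed by the set $\Pi$ of primes $p$ with $\Z/p\Z\in\mathbf H$. If $\Pi$ is dense, the problem is $\PSPACE$-complete by Theorem~\ref{thm:hard}. If $\Pi$ has only $n^{o(1)}$ members below $n$, it is solvable in non-deterministic time $2^{n^{o(1)}}$ by Theorem~\ref{thm:tables}(a). Mixing the two behaviours in the manner of Ladner~\cite{Lad75} rules out a general dichotomy.

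\begin{theorem}\label{thm:ladner}
If $\NP\ne\PSPACE$, then there is a variety $\vV\subseteq\vDS$ for which $\MonInt(\vV)$ is neither in $\NP$ nor $\PSPACE$-hard.
\end{theorem}
\begin{proof}
For a set $\Pi$ of primes, let $\vV_\Pi$ be the variety of monoids in $\vDS$ of depth at most $2$ whose subgroups are abelian and have as exponent a product of distinct primes from $\Pi$. Whether a monoid of size at most $n$ lies in $\vV_\Pi$ depends only on the members of $\Pi$ up to $n$.

If $\Pi$ is finite, then membership of a table in $\vV_\Pi$ is decidable in polynomial time. By Theorem~\ref{thm:small}(b), the positive instances of $\MonInt(\vV_\Pi)$ then form a language in $\NP$.

If $\Pi$ is cofinite, then $\MonInt(\vV_\Pi)$ is $\PSPACE$-complete by Theorem~\ref{thm:hard}, once we check that $C_p$ has depth at most $2$. Let $x,y\in C_p$ agree in $\pre$ and $\suf$. Then $\delta(esxte)-\delta(esyte)=\delta(x)-\delta(y)$ does not depend on $t$, so $x\sim y$ by the proof of Lemma~\ref{lem:cp}. In particular $x^3\sim x^2$ for all $x$. Thus $C_p'$ is aperiodic and has depth at most $1$.

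Fix a $\PSPACE$-complete language $L$. We construct $\Pi$ in stages, each of which fixes $\Pi$ on a longer finite initial segment. The stages run through all non-deterministic polynomial-time machines and all polynomial-time functions.
\begin{itemize}
\item Given a machine, tentatively put all undecided primes into $\Pi$. Since $\NP\ne\PSPACE$, the machine errs on some instance of the resulting problem. Make the tentative choice permanent up to the size of this instance.
\item Given a function $g$, tentatively leave all undecided primes out of $\Pi$. Since $L\notin\NP$, there is an input $x$ for which exactly one of the statements ``$x\in L$'' and ``$g(x)$ is a positive instance'' holds. Make the tentative choice permanent up to the size of $g(x)$.
\end{itemize}
For the limit set $\Pi$, no machine solves $\MonInt(\vV_\Pi)$ and no function reduces $L$ to it.
\end{proof}

\section{Summary and Outlook}

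Inside $\vDS$, the intersection problem can be $\PSPACE$-complete, in $\NP$, or (if these classes differ) strictly in between. The hard instances we found need many primes. For a single prime, for finitely generated varieties with solvable groups, and for varieties of bounded depth in $\vW$, there are small witnesses even when the input consists of automata.

Two natural questions remain open. First, can solvability be dropped from Corollary~\ref{cor:dich}? By Proposition~\ref{prop:flex}, it would suffice to bound $D(G)$ by a polynomial in $\log|G|$ within each finitely generated variety of groups. We do not know such a bound even for the direct powers of $A_5$. Second, is $\MonInt(\vW)$, or at least $\MonInt(\vCR)$, in $\NP$? For unbounded depth, Theorem~\ref{thm:tables}(b) only gives non-deterministic quasi-polynomial time.

\begin{thebibliography}{99}
\bibitem{AGP94} W.~R. Alford, A.~Granville, C.~Pomerance. There are infinitely many Carmichael numbers. \emph{Ann. of Math.} 139, 1994.
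\bibitem{AMSV09} J.~Almeida, S.~Margolis, B.~Steinberg, M.~Volkov. Representation theory of finite semigroups, semigroup radicals and formal language theory. \emph{Trans. Amer. Math. Soc.} 361, 2009.
\bibitem{BS84} L.~Babai, E.~Szemer\'edi. On the complexity of matrix group problems~I. \emph{FOCS}, 1984.
\bibitem{BST90} D.~A.~M. Barrington, H.~Straubing, D.~Th\'erien. Non-uniform automata over groups. \emph{Inform. and Comput.} 89, 1990.
\bibitem{BMT92} M.~Beaudry, P.~McKenzie, D.~Th\'erien. The membership problem in aperiodic transformation monoids. \emph{J.~ACM} 39, 1992.
\bibitem{CLL05} M.~Charikar, E.~Lehman, D.~Liu, R.~Panigrahy, M.~Prabhakaran, A.~Sahai, A.~Shelat. The smallest grammar problem. \emph{IEEE Trans. Inform. Theory} 51, 2005.
\bibitem{Fle18} L.~Fleischer. The intersection problem for finite semigroups. arXiv:1806.04996, 2018.
\bibitem{FK18} L.~Fleischer, M.~Kufleitner. The intersection problem for finite monoids. \emph{STACS}, 2018. Numbering as in arXiv:1711.08717.
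\bibitem{koz77} D.~Kozen. Lower bounds for natural proof systems. \emph{FOCS}, 1977.
\bibitem{Lad75} R.~E. Ladner. On the structure of polynomial time reducibility. \emph{J.~ACM} 22, 1975.
\bibitem{Ols69} J.~E. Olson. A combinatorial problem on finite Abelian groups,~I. \emph{J.~Number Theory} 1, 1969.
\bibitem{RS09} J.~Rhodes, B.~Steinberg. \emph{The q-theory of Finite Semigroups}. Springer, 2009.
\bibitem{Stb16} B.~Steinberg. \emph{Representation Theory of Finite Monoids}. Springer, 2016.
\bibitem{Ste16} M.~Steindl. The subpower membership problem for bands. arXiv:1604.01014, 2016.
\bibitem{STW26} F.~Stober, A.~Thumm, A.~Wei{\ss}. Efficient compression in semigroups. arXiv:2601.04747, 2026.
\end{thebibliography}

\end{document}
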